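\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Lipschitz equivalent open subsets of self-conformal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75, 28A80}
\keywords{Bilipschitz maps, self-conformal sets, tangent sets}

\begin{document}

\begin{abstract}
If two self-conformal sets with the open set condition have Lipschitz
equivalent subsets of positive measure, then they have Lipschitz
equivalent non-empty open subsets. This gives a short proof of two
theorems of Llorente and Mattila and allows us to drop their
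restriction to two generating maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be self-conformal sets of Hausdorff dimension $s$, and
suppose that a subset of $E$ of positive $s$-dimensional measure admits
a bilipschitz map into $F$. What follows for the whole of $E$? Llorente
and Mattila \cite{LM} gave two answers. Under the open set condition,
$E$ admits a bilipschitz map \emph{into} $F$. Under the strong separation
condition, and with $F$ generated by two maps, it admits one \emph{onto}
$F$.

Their proof of the first result rests on the theorem of \cite{S} and
\cite{PRSS} that the open set condition implies the strong open set
condition. With it they show that almost every point lies well inside
a single cylinder at arbitrarily small scales, and they blow up along
these scales. For the second result they blow up again, after cutting
and reassembling the map at every scale by a lemma of Falconer and
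Marsh \cite{FM}.

We obtain both results from one blow-up, along scales that need not be
adapted to the cylinders. Neither the strong open set condition nor the
Falconer--Marsh lemma is used. The idea is to choose the cylinders only
after passing to the limit. At suitable density points, $E$ and $F$ have
Lipschitz equivalent tangent sets. Near the origin these are finite
unions of copies of $E$ and of $F$, so on some open set a single copy
of $E$ corresponds to a single copy of $F$. Thus an open subset of $E$
is Lipschitz equivalent to an open subset of $F$, and each of the two
results follows in a few lines (Theorems \ref{open} and \ref{two}).
A supplementary lemma then shows that $F$ may have any number of
generating maps (Theorem \ref{any}), which was left open in \cite{LM}.

The tools are familiar. For the passage from subsets of positive measure
to tangents, see David and Semmes \cite{DS} and Le Donne \cite{LD}.
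Taking a limit of boundedly many cylinders and then selecting one with
interior is the method used for self-similar sets by Feng, Huang and Rao
\cite{FHR} to produce affine embeddings, and by Ruan and Xiao \cite{RX}
to produce Lipschitz surjections. Here it is applied to the domain and
the range together, which is what makes the image open. Deng, Wen, Xiong
and Xi \cite{DWXX} proved that two strongly separated self-similar sets
of equal dimension are Lipschitz equivalent once one of them has a
bilipschitz embedding into the other. Hence the self-similar case of
Theorem \ref{any} is known from \cite{LM} and \cite{DWXX}.

\section{Preliminaries}

Balls $B(x,r)$ are closed, $d(A)$ is the diameter of $A$, and $\Hs$ is
Hausdorff measure. A map $h$ is bilipschitz if the ratios
$|h(x)-h(y)|/|x-y|$, $x\ne y$, lie between two positive constants. We
write $A\simeq B$, and call the sets Lipschitz equivalent, if some
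bilipschitz map takes $A$ onto $B$.

The setting is that of \cite{LM}. A conformal iterated function system
consists of injective conformal contractions $f_1,\dots,f_N:V\to V$,
$N\ge2$, of class $C^{1+\gamma}$, $\gamma>0$, on a connected open set
$V\subset\R^n$, with the norms $\|Df_i\|$ bounded away from $0$ and $1$.
Its self-conformal set is the non-empty compact set
$E=\bigcup_if_i(E)$. For a word $\ii=(i_1,\dots,i_k)$ put
$$f_\ii=f_{i_1}\circ\dots\circ f_{i_k},\qquad E_\ii=f_\ii(E),\qquad
d_\ii=d(E_\ii),$$
the empty word giving the identity map. The sets $E_\ii$ are called
cylinders. Their diameters tend uniformly to $0$ as the length of $\ii$
grows, so every non-empty relatively open subset of $E$ contains a
cylinder.

Throughout we assume the open set condition: the sets $f_i(O)$ are
disjoint subsets of $O$ for some non-empty bounded open $O$ with
$\overline O\subset V$. Then $E\subset\overline O$, because each $f_i$
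maps $\overline O$ into itself. We use the following standard
consequences of bounded distortion, see \cite[Section 2 and Lemma
3.14]{MU}; they are also taken as known in \cite{LM}. There are
$0<c<1<C$ and $R>0$ such that, with $s$ the Hausdorff dimension of $E$,
\begin{gather}
cd_\ii\le\|Df_\ii(x)\|\le Cd_\ii\quad\text{if }\dist(x,E)\le R,
\label{der}\\
cd_\ii|x-y|\le|f_\ii(x)-f_\ii(y)|\le Cd_\ii|x-y|\quad\text{if }x,y\in E,
\label{bil}\\
d_{\ii i}\ge cd_\ii>0\quad\text{for }i=1,\dots,N,\label{child}\\
\Hs(E)<\infty,\quad \Hs(E\cap B(x,r))\ge cr^s\quad
\text{if }x\in E,\ 0<r<R.\label{reg}
\end{gather}
Let $F\subset\R^p$ be a second such set, of the same dimension $s$,
generated by $g_1,\dots,g_P$ and with cylinders $F_\jj=g_\jj(F)$. All
constants are chosen to serve both sets.

The next two facts are well known. The first is the usual volume count,
as in \cite{Hu}.

\begin{lemma}\label{cover}
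There is an integer $M$ such that for $x\in E$ and $0<r<d(E)$ the set
$E\cap B(x,r)$ is covered by at most $M$ cylinders
$E_\ii\subset B(x,2r)$ with $cr\le d_\ii\le r$.
\end{lemma}

\begin{proof}
Take the words $\ii$ such that $E_\ii$ meets $B(x,r)$ and $d_\ii\le r$,
while $d_{\ii'}>r$ for every proper prefix $\ii'$. Their cylinders cover
$E\cap B(x,r)$ and lie in $B(x,2r)$, and $d_\ii\ge cr$ by \eqref{child}.
To count them, fix $z\in E$. The set $O'=O\cap B(z,R)$ has volume
$\alpha>0$, since $z\in\overline O$. The sets $f_\ii(O')$ are disjoint,
as none of the words is a prefix of another. By \eqref{der} and
conformality they lie in $B(x,(2+CR)r)$ and have volume at least
$(c^2r)^n\alpha$. This bounds their number independently of $x$ and $r$.
\end{proof}

\begin{lemma}\label{dense}
If $A\subset E$ is compact, then for $\Hs$ almost every $a\in A$,
$$\dist(x,A)=o(|x-a|)\quad\text{as }x\to a,\ x\in E.$$
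\end{lemma}

\begin{proof}
Since $E\setminus A$ is a Borel set of finite measure, the density
theorem \cite[Theorem 6.2]{Ma} gives
$\Hs((E\setminus A)\cap B(a,2r))=o(r^s)$ for almost every $a\in A$. Fix
such an $a$ and $0<\varepsilon<1$. If $x\in E$, $r=|x-a|<R$ and
$\dist(x,A)>\varepsilon r$, then $(E\setminus A)\cap B(a,2r)$ contains
$E\cap B(x,\varepsilon r)$, which has measure at least
$c\varepsilon^sr^s$ by \eqref{reg}. This is impossible for small $r$.
\end{proof}

\section{Open set condition}

The last assertion of the following theorem is \cite[Theorem 3.3]{LM}.

\begin{thm}\label{open}
Let both systems satisfy the open set condition, and let $h:E'\to F$ be
bilipschitz, where $E'\subset E$ and $\Hs(E')>0$. Then some non-empty
relatively open subset of $E$ is Lipschitz equivalent to a relatively
open subset of $F$. In particular, there is a bilipschitz map of $E$
into $F$.
\end{thm}

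\begin{proof}
Extending $h$ by continuity, we may take $E'$ and $F'=h(E')$ compact.
As $h^{-1}$ preserves null sets, there is $a\in E'$ such that the
conclusion of Lemma \ref{dense} holds both for $E'$ at $a$ and for $F'$
at $h(a)$. After translations, $a=0$ and $h(a)=0$.

\emph{The tangent sets.} For each large integer $k$, apply Lemma
\ref{cover} to $B(0,1/k)$ and list the resulting maps $kf_\ii$, with
repetitions if necessary, as
$$\varphi_{k,1},\dots,\varphi_{k,M}:E\to kE\cap B(0,2).$$
Their images cover $kE\cap B(0,1)$, and by \eqref{bil} they are
bilipschitz with constants independent of $k$. Define
$\psi_{k,1},\dots,\psi_{k,M}$ in the same way for $F$. Extend $h$ and
$h^{-1}$ to Lipschitz maps $u:\R^n\to\R^p$ and $v:\R^p\to\R^n$. By the
Arzel\`a--Ascoli theorem we may restrict $k$, from now on, to a
subsequence along which $\varphi_{k,m}\to\varphi_m$ and
$\psi_{k,m}\to\psi_m$ uniformly for each $m$, and the maps
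$ku(\cdot/k)$ and $kv(\cdot/k)$ converge locally uniformly. The limits
$\varphi_m$ and $\psi_m$ are bilipschitz.

Let $X$ be the set of limits of all convergent sequences $(kx_k)$ with
$x_k\in E$, and define $Y$ likewise from $F$. Then
\begin{equation}\label{copies}
\begin{gathered}
\{x\in X:|x|<1\}\subset\bigcup_{m=1}^M\varphi_m(E)\subset X,\\
\{y\in Y:|y|<1\}\subset\bigcup_{m=1}^M\psi_m(F)\subset Y.
\end{gathered}
\end{equation}
Indeed, $\varphi_m(E)\subset X$ because $\varphi_{k,m}(E)\subset kE$. If
$kx_k\to x$ with $x_k\in E$ and $|x|<1$, then
$kx_k\in\bigcup_m\varphi_{k,m}(E)$ for large $k$, so by uniform
convergence $x$ belongs to the compact set $\bigcup_m\varphi_m(E)$. The
same applies to $Y$.

\emph{The tangent map.} If $x_k\in E$ and $(kx_k)$ converges, then
$k\dist(x_k,E')\to0$ by the choice of $a$. So in the definition of $X$ we
may require $x_k\in E'$, and similarly $F'$ suffices for $Y$. For
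$x_k\in E'$, the convergence of $ku(\cdot/k)$ and $kv(\cdot/k)$ shows
that $(kx_k)$ converges if and only if $(kh(x_k))$ does. Since the
bilipschitz inequalities for $h$ survive scaling and limits, the formula
$$h_\infty(\lim kx_k)=\lim kh(x_k),\qquad x_k\in E',$$
gives a well-defined bilipschitz map of $X$ onto $Y$, with
$h_\infty(0)=0$.

\emph{The choice of copies.} The set
$\{x\in X:|x|<1,\ |h_\infty(x)|<1\}$ is open in $X$ and contains $0$. By
\eqref{copies} it is covered by the $M^2$ closed subsets
$$\varphi_l(E)\cap h_\infty^{-1}(\psi_m(F))$$
of $X$. A finite union of closed sets without interior has no interior,
so one of these sets contains a non-empty open subset $W$ of $X$. Then
$h_\infty(W)$ is open in $Y$. For the corresponding $l$ and $m$, the
bilipschitz map $\psi_m^{-1}\circ h_\infty\circ\varphi_l$ takes the
non-empty open subset $\varphi_l^{-1}(W)$ of $E$ onto the open subset
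$\psi_m^{-1}(h_\infty(W))$ of $F$.

Finally, $\varphi_l^{-1}(W)$ contains a cylinder $E_\ii$, and composing
with $f_\ii$ gives a bilipschitz map of $E$ into $F$.
\end{proof}

\begin{rem}
The open subsets cannot always be taken to be $E$ and $F$ themselves;
see Keleti's example in \cite[Remark 3.4]{LM}.
\end{rem}

\section{Strong separation condition}

The strong separation condition requires $f_1(E),\dots,f_N(E)$ to be
disjoint. It implies the open set condition, with $O$ a small
$\varepsilon$-neighbourhood of $E$. The cylinders of any given length
now partition $E$, so every cylinder is compact and open in $E$. The
next statement is \cite[Theorem 4.2]{LM}.

\begin{thm}\label{two}
Let both systems satisfy the strong separation condition, and let $P=2$.
If a set $E'\subset E$ with $\Hs(E')>0$ admits a bilipschitz map into
$F$, then $E\simeq F$.
\end{thm}

\begin{proof}
Restrict the map between open sets given by Theorem \ref{open} to a
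cylinder $E_\ii$ in its domain. The image $K$ is compact and open in
$F$, and $E\simeq E_\ii\simeq K$.

Every sufficiently small cylinder meeting $K$ lies in $K$, so $K$ is a
disjoint union of finitely many cylinders, say $q$. So is $F$: start
from $F$ and split one cylinder into its two children $q-1$ times. Pair
off the cylinders of the two partitions and map each onto its partner by
the appropriate $g_{\jj'}\circ g_\jj^{-1}$. The resulting bijection
$K\to F$ is bilipschitz, since it is so on each piece and on both sides
the pieces are finitely many disjoint compact sets.
\end{proof}

Both theorems of \cite{LM} are now proved. To remove the assumption
$P=2$, we replace the second paragraph of the last proof by the shift
from the classical proof of the Cantor--Bernstein theorem. For
self-similar sets no novelty is claimed in what follows; compare
\cite{DWXX}.

\begin{lemma}\label{shift}
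If $\{g_1,\dots,g_P\}$ satisfies the strong separation condition, then
$K\simeq F$ for every non-empty compact and relatively open $K\subset F$.
\end{lemma}

\begin{proof}
Assume $K\ne F$, and choose $g=g_\jj$ with $g(F)\subset K$. For
$k=0,1,\dots$ put
$$D_k=g^k(F\setminus K),\qquad t_k=d(g^k(F)).$$
The sets $D_k\subset g^k(F)\setminus g^{k+1}(F)$ are disjoint. Let
$D_\infty$ be the rest of $F$, and define $T$ to be the identity on
$D_\infty$ and $g$ elsewhere. As $T(D_k)=D_{k+1}$ for finite $k$, the map
$T$ is a bijection of $F$ onto $F\setminus D_0=K$.

There is $0<\delta<1$ such that for all finite $k$,
\begin{equation}\label{gap}
t_{k+1}\ge\delta t_k\quad\text{and}\quad
\dist(D_k,F\setminus D_k)\ge\delta t_k.
\end{equation}
The first inequality follows from \eqref{child}. For the second, let
$x\in D_k$ and $y\in F\setminus D_k$. If $y\in g^k(F)$, then
$y\in g^k(K)$, and \eqref{bil} gives
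$|x-y|\ge ct_k\dist(K,F\setminus K)$. Otherwise $x$ and $y$ lie in
different children of a cylinder containing $g^k(F)$, and \eqref{bil}
gives $|x-y|\ge ct_k\min_{i\ne j}\dist(g_i(F),g_j(F))$.

On each piece $D_k$, $0\le k\le\infty$, the map $T$ equals $g$ or the
identity. So it remains to consider $x\in D_k$ and $y\in D_l$ with
$k<l\le\infty$. Both points are moved by at most $t_k$, so $|x-y|$ and
$|T(x)-T(y)|$ differ by at most $2t_k$. By \eqref{gap} both distances are
at least $\delta^2t_k$. Hence each is at most $1+2\delta^{-2}$ times the
other, and $T$ is bilipschitz.
\end{proof}

\begin{thm}\label{any}
Theorem \ref{two} holds for every $P\ge2$.
\end{thm}

\begin{proof}
The first paragraph of its proof gives $E\simeq K$ with $K$ compact and
open in $F$, and Lemma \ref{shift} gives $K\simeq F$.
\end{proof}

\begin{rem}
Llorente and Mattila also asked in \cite[Remark 4.4]{LM} which finite
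unions of cylinders of a strongly separated $F$ are Lipschitz equivalent
to $F$. By Lemma \ref{shift}, all non-empty ones are.
\end{rem}

\begin{thebibliography}{DWXX}

\bibitem[DS]{DS}
\textsc{G. David} and \textsc{S. Semmes}:
\emph{Fractured Fractals and Broken Dreams}, Oxford University Press,
1997.

\bibitem[DWXX]{DWXX}
\textsc{J. Deng}, \textsc{Z.-Y. Wen}, \textsc{Y. Xiong} and
\textsc{L.-F. Xi}: Bilipschitz embedding of self-similar sets,
\emph{J. Anal. Math.} \textbf{114} (2011), 63--97.

\bibitem[FM]{FM}
\textsc{K.J. Falconer} and \textsc{D.T. Marsh}: On the Lipschitz
equivalence of Cantor sets, \emph{Mathematika} \textbf{39} (1992),
223--233.

\bibitem[FHR]{FHR}
\textsc{D.-J. Feng}, \textsc{W. Huang} and \textsc{H. Rao}: Affine
embeddings and intersections of Cantor sets,
\emph{J. Math. Pures Appl.} \textbf{102} (2014), 1062--1079.

\bibitem[Hu]{Hu}
\textsc{J.E. Hutchinson}: Fractals and self similarity,
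\emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem[LD]{LD}
\textsc{E. Le Donne}: Metric spaces with unique tangents,
\emph{Ann. Acad. Sci. Fenn. Math.} \textbf{36} (2011), 683--694.

\bibitem[LM]{LM}
\textsc{M. Llorente} and \textsc{P. Mattila}: Lipschitz equivalence of
subsets of self-conformal sets, \emph{Nonlinearity} \textbf{23} (2010),
875--882. Statements are numbered as in arXiv:0909.1928.

\bibitem[Ma]{Ma}
\textsc{P. Mattila}: \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem[MU]{MU}
\textsc{R.D. Mauldin} and \textsc{M. Urba\'nski}: Dimensions and
measures in infinite iterated function systems,
\emph{Proc. London Math. Soc. (3)} \textbf{73} (1996), 105--154.

\bibitem[PRSS]{PRSS}
\textsc{Y. Peres}, \textsc{M. Rams}, \textsc{K. Simon} and
\textsc{B. Solomyak}: Equivalence of positive Hausdorff measure and the
open set condition for self-conformal sets,
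\emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 2689--2699.

\bibitem[RX]{RX}
\textsc{H.-J. Ruan} and \textsc{J.-C. Xiao}: From Lipschitz embedding to
Lipschitz equivalence between dust-like self-similar sets,
arXiv:2508.07670.

\bibitem[S]{S}
\textsc{A. Schief}: Separation properties for self-similar sets,
\emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\end{thebibliography}
\end{document}
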